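\documentclass[a4paper]{amsart}
\usepackage{amssymb,esint}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ro}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\varphi}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nn}{\mathsf{n}}
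\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title[Porous medium systems with an arbitrary norm]{Porous medium systems\\ coupled through an arbitrary norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system $\partial_t\bu=\Delta\big(\Phi(\|\bu\|)\bu/\|\bu\|\big)+\bff$ of competitive adsorption, where $\|\cdot\|$ is any norm on $\R^N$, the components may change sign, and the diffusion may be slow, fast, or of mixed type. Every bounded distributional solution is shown to be H\"older continuous, with an exponent and a constant that depend neither on the norm nor on the number of species. We also construct a convex entropy, which gives solutions of the Cauchy--Dirichlet problem for all bounded data and energy estimates up to the boundary. Uniqueness is proved under either of two explicit conditions. The results contain the main theorem of Kuusi, Monsaingeon and Videman on non-negative solutions for the $l^1$ norm, and supply the global energy estimate left open in their work.
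\end{abstract}
\maketitle

\section{Introduction}

When several solutes diffuse through a soil and compete for the same adsorption sites, the amount of each one that is held by the solid depends on the overall level of contamination. A simple model for the concentrations $\bz=(z_1,\ldots,z_N)$ is
\begin{equation}\label{eq:model}
\partial_t\bb(\bz)=\Delta\bz+\bff,\qquad \bb(\bz)=\big(\phi+(1-\phi)|\bz|_1^{p-1}\big)\bz,
\end{equation}
with porosity $\phi\in[0,1)$, Freundlich exponent $p>0$ and $|\bz|_1=\sum_i|z_i|$. For $p<1$ and non-negative data, Kuusi, Monsaingeon and Videman \cite{KMV} proved existence, uniqueness and interior regularity. Their analysis rests on the fact that the sum of the equations is a closed scalar equation. This is no longer so if a component changes sign, or if the contamination is measured in a norm that is not linear on the positive cone. In this paper we prove existence and regularity without such a reduction.

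\subsection{General isotherms}
Fix an arbitrary norm $\|\cdot\|$ on $\R^N$. It need not be smooth or strictly convex. Let $\Phi:[0,\infty)\to[0,\infty)$ be positive and locally Lipschitz on $(0,\infty)$, with $\Phi(0)=0$. Our only structural assumption is that, for some $a\in(0,1]$,
\begin{equation}\label{H}\tag{$H$}
a\le \frac{s\Phi'(s)}{\Phi(s)}\le \frac1a\qquad\text{for a.e. }s>0 .
\end{equation}
In integrated form this reads
\begin{equation}\label{eq:growth}
0<s_1\le s_2:\qquad \Big(\frac{s_2}{s_1}\Big)^{a}\le\frac{\Phi(s_2)}{\Phi(s_1)}\le\Big(\frac{s_2}{s_1}\Big)^{1/a}.
\end{equation}
Put $\ro(s)=\Phi(s)/s$ for $s>0$, with the convention $\ro(0)=1$, and
$$
\bA(\bu)=\ro(\|\bu\|)\,\bu,\qquad \bb=\bA^{-1}.
$$
The isotherm in \eqref{eq:model} is of this form for every $p>0$, with $a=\min\{p,1/p\}$.

In \cite{KMV} the lower bound in \eqref{H} is $1$, which excludes fast diffusion, and the energy estimates require in addition
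\begin{equation}\label{H3}
s\Phi''(s)/\Phi'(s)\ge-1/a .
\end{equation}
We make no assumption on $\Phi''$.

\subsection{The Cauchy--Dirichlet problem}
Let $\Omega\subset\R^n$ be open, bounded and smooth, and write $\Omega_T=\Omega\times(0,T)$, $\Sigma_T=\partial\Omega\times(0,T)$. In terms of the density $\bu=\bb(\bz)$ the problem is
\begin{equation}\label{eq:PB}
\left\{
\begin{array}{ll}
\partial_t\bu=\Delta\bA(\bu)+\bff&\text{in }\Omega_T,\\
\bu(\cdot,0)=\bu^0&\text{in }\Omega,\\
\bA(\bu)=\bz^D&\text{on }\Sigma_T .
\end{array}\right.
\end{equation}
The data are measurable and of arbitrary sign, and for some $M>0$
\begin{equation}\label{eq:data}
\|\bu^0\|\le M,\qquad \|\bff\|\le M,\qquad \|\bz^D\|\le\Phi(M)\qquad\text{a.e.}
\end{equation}
For estimates up to the boundary we also ask that $\bz^D$ be the trace of some $\bZ$ with
\begin{equation}\label{eq:bdata}
\bZ\in L^2(0,T;H^1(\Omega)),\qquad \partial_t\bZ\in L^1(\Omega_T).
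\end{equation}
Oscillations and function norms of $\R^N$-valued maps are computed with $\|\cdot\|$, and $\|\nabla\bz\|^2=\sum_j\|\partial_{x_j}\bz\|^2$.

\subsection{Main results}
Very weak and energy solutions are defined in Section~\ref{sec:weak}.

\begin{theorem}\label{thm:main}
Let $\|\cdot\|$ be any norm on $\R^N$, and assume \eqref{H} and \eqref{eq:data}.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:PB} has a very weak solution $\bu$ such that $\|\bu\|\le M(1+T)$ and $\bz=\bA(\bu)$ satisfies
\begin{equation}\label{eq:local_energy}
\int_{\Omega_T}\dist(x,\partial\Omega)^2\,\|\nabla\bz\|^2\le C .
\end{equation}
If \eqref{eq:bdata} holds, it can be chosen to be also a global energy solution, with
\begin{equation}\label{eq:global_energy}
\int_{\Omega_T}\|\nabla\bz\|^2\le C\Big(1+\int_{\Omega_T}\|\nabla\bZ\|^2+\int_{\Omega_T}\|\partial_t\bZ\|\Big).
\end{equation}
Here $C=C(a,N,M,\Phi(M),T,\Omega)$.
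\item[(ii)] There is $\alpha=\alpha(a,n)\in(0,1)$ such that every bounded very weak solution belongs to $C^{\alpha,\alpha/2}_{\rm loc}(\Omega_T)$. If $\|\bu\|\le M(1+T)$, then
\begin{equation}\label{eq:holder}
\|\bu\|_{C^{\alpha,\alpha/2}(\Omega'\times(\tau,T))}\le C\big(1+1/d'+1/\sqrt\tau\big)^{\alpha}
\end{equation}
for $0<\tau<T$, $\Omega'\subset\subset\Omega$ and $d'=\dist(\Omega',\partial\Omega)$. The constant $C=C(a,n,M,\Phi(M),T)$ is independent of $N$ and of the norm.
\item[(iii)] The bounded very weak solution is unique in each of the following cases:
\begin{enumerate}
\item[(a)] $\bu^0,\bff,\bz^D$ take values in a closed convex cone $\mathcal K$ on which $\|\cdot\|$ agrees with a linear function, and then $\bu$ takes values in $\mathcal K$ too;
\item[(b)] $|\cdot|\le\|\cdot\|\le\kappa|\cdot|$ for some Euclidean norm $|\cdot|$, and $a>\frac{\kappa-1}{\kappa+1}$.
\end{enumerate}
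\end{enumerate}
\end{theorem}

Part (ii) comes from a purely local statement on the intrinsic cylinders
$$
Q_r^\mu=B_r\times\big(-r^2\mu/\Phi(\mu),\,0\big).
$$

\begin{theorem}\label{thm:local}
Assume \eqref{H}. There are $\alpha\in(0,1)$ and $C$, depending only on $a$ and $n$, with the following property. If $\partial_t\bu=\Delta\bA(\bu)+\bff$ in the sense of distributions in $Q_R^\mu$, with $\|\bu\|\le\mu$ and $R^2\|\bff\|\le\Phi(\mu)$ a.e., then the essential oscillation of $\bu$ satisfies
$$
\osc_{Q_r^\mu}\bu\le C\mu\,(r/R)^\alpha\qquad\text{for all }0<r\le R .
$$
\end{theorem}

Let us compare these statements with earlier work. Taking $\|\cdot\|=|\cdot|_1$ and $\mathcal K=[0,\infty)^N$ gives back \cite[Theorem~1.1]{KMV}; the assertions made there about $|\bu|_1$ follow by summing the equations and using the case $N=1$. Even in that setting we obtain more. The energy estimate for the individual species holds up to the boundary, a point left open in the remark following \cite[Proposition~2.2]{KMV}. Condition \eqref{H3} is removed, uniqueness holds among solutions of arbitrary sign, and the H\"older constant does not deteriorate as $N\to\infty$.

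For the Euclidean norm $\bb$ is the gradient of a convex function, so that the theory of Alt and Luckhaus \cite{AL} applies. This case is studied by Ba\'\i a, Bozorgnia, Monsaingeon and Videman \cite{BBMV}, who observe that their existence result and that of \cite{KMV} cover disjoint models. For bounded data, Theorem~\ref{thm:main} covers both models. For the Euclidean norm and $\Phi(s)=s^m$ see also \cite{Yin} on continuous solutions and \cite{BDKS} on higher integrability of the gradient. H\"older continuity for the related diagonal system $\partial_t\bu=\dive(m|\bu|^{m-1}\nabla\bu)$, again with the Euclidean norm, is treated by Kim and Lee \cite{KL} and by Liao \cite{Liao}. For broader classes of cross-diffusion systems with an entropy, Braukhoff, Raithel and Zamponi \cite{BRZ} prove partial regularity. We know of no earlier everywhere regularity theorem for \eqref{eq:PB} with a general norm, or for signed solutions with the $l^1$ norm. Note that Theorem~\ref{thm:local} assumes nothing about the gradient of the solution.

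We do not settle uniqueness outside the cases (a) and (b). There the energy estimates are proved only for the solution that we construct.

The proof of Theorem~\ref{thm:local} uses the two alternatives of DiBenedetto and Friedman \cite{DF}, as does \cite{KMV}. The difficulty is the nondegenerate alternative. Since $\|\bu\|$ is now only a subsolution, it cannot be bounded from below by scalar arguments, and since $\bA$ is not differentiable, the system cannot be linearized. We use three observations instead. First, the distance from $\bu$ to a constant state $\be\ne0$ is comparable to a subsolution of a uniformly parabolic equation, in the spirit of Kruzhkov's entropies \cite{Kru}. Second, the part of $\bu$ transversal to $\be$ is almost caloric. We prove this without loss in $N$ by decomposing it into non-negative scalar solutions. Third, the transversal part controls the amount by which $\|\bu\|$ fails to be a solution.

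For the existence proof we show that, although $\bA$ is not monotone in general, there is a convex function $H$ such that $DH\circ\bb$ is Lipschitz and strongly monotone. One can then work in entropy variables, following \cite{AL,Ju}.

\subsection{Physical background}
The derivation of \eqref{eq:model} can be found in \cite{KMV,BBMV}. Competitive isotherms are empirical, and these two papers idealize the competition by different norms, so it is useful to know that the theory does not depend on the choice. Negative components of $\bff$ describe sinks. Condition \eqref{H} admits exponents $p>1$, as well as S-shaped isotherms such as $\Phi^{-1}(r)=\phi r+(1-\phi)r^p/(1+r^p)$ with $\phi>0$. For \eqref{eq:model} one has $\kappa=\sqrt N$. With two species, for instance, case (b) gives uniqueness for all signed data whenever $3-2\sqrt2<p<3+2\sqrt2$.

\subsection{The content}
In Section~\ref{sec:linear} we approximate distributional solutions by smooth ones and derive estimates for linear and for scalar equations. Section~\ref{sec:holder} contains the proof of Theorem~\ref{thm:local}. In Section~\ref{sec:weak} we prove uniqueness, construct the entropy, and complete the proof of Theorem~\ref{thm:main}.

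\section{Smooth approximations and a priori estimates}\label{sec:linear}

We write $Q_r=B_r\times(-r^2,0)$ and $Q_r(P)=P+Q_r$, and denote the parabolic boundary by $\partial_pQ_r$. The mean of $v$ over a set $D$ is $(v)_D$, and
$$
\cO(v;D)=\fint_D\|v-(v)_D\|,\qquad q=1+\frac1n,\qquad \gamma_0=\frac1{2n+2},
$$
with the absolute value in place of the norm for scalar $v$. Recall that $\cO(v;D)\le2\fint_D\|v-k\|$ for every constant $k$. The letter $F$ always denotes a non-negative number. In this section $C$ depends only on $n$, and on the ellipticity constant $\lambda\in(0,1]$ when there is one. Further dependence is shown by a subscript.

For a distribution $h$, let $h^\eps(x,t)$ be the average of $h(x+\eps y,t+\eps^2s)$ against a fixed probability density in $C_c^\infty(Q_1)$. This mollification only looks into the past. Thus, if $h$ is defined in $Q_R$ and $r<R$, then $h^\eps$ is smooth on $\overline{Q_r}$ for small $\eps$.

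Besides the classical solvability theory of \cite{LSU}, we use the following three results.
\begin{enumerate}
\item[(T1)] (Krylov, Tso; see \cite[Chapter VII]{Lie}.) Let $\lambda\le\sigma\le1/\lambda$ and $r\le1$. A classical solution of $\partial_t\ff+\sigma\Delta\ff=-h$ in $Q_r$ that vanishes on the top and on the lateral boundary satisfies $|\ff|\le C\|h\|_{L^{n+1}(Q_r)}$.
\item[(T2)] (Parabolic singular integrals \cite{Jo,FR}.) The operator $R\mapsto\Delta\int_{-\infty}^te^{(t-s)\Delta}R(s)\,ds$ is bounded on $L^2(\R^{n+1})$ and of weak type $(1,1)$.
\item[(T3)] (De Giorgi, Nash, Moser; see \cite{Mo} and \cite[Chapter VI]{Lie}.) Consider $\partial_tv=\dive(b\nabla v)$ with $\lambda\le b\le1/\lambda$, and let $0<\theta\le1/4$. Subsolutions satisfy $\sup_{Q_{3/4}}v\le C\|v_+\|_{L^2(Q_{7/8})}$. Solutions satisfy $\osc_{Q_\theta}v\le C\theta^\gamma\|v\|_{L^1(Q_{1/2})}$ with $\gamma=\gamma(n,\lambda)\in(0,1)$. Non-negative supersolutions in $Q_{3/4}$ satisfy
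$\int_{B_{1/2}\times(-1/4,-2\theta^2)}v\le C_\theta\inf_{Q_\theta}v$.
\end{enumerate}

We start with the usual $H^{-1}$ inequality of the filtration equation, cf.\ \cite{Va}.

\begin{lemma}\label{lem:H-1}
Let $U,Y\in L^2(\Omega_T;\R^N)$ satisfy $\int_{\Omega_T}(U\partial_t\ff+Y\Delta\ff)=0$ for all $\ff\in C^{2,1}(\overline{\Omega_T})$ that vanish on $\Sigma_T$ and at $t=T$. Then $\int_{\Omega_T}U\cdot Y\le0$.
\end{lemma}
\begin{proof}
Expand $U$ and $Y$ in an orthonormal basis of Dirichlet eigenfunctions $\omega_j$, with eigenvalues $\lambda_j>0$. The coefficients satisfy $U_j'=-\lambda_jY_j$ and $U_j(0)=0$. Hence $\int_0^TU_j\cdot Y_j=-|U_j(T)|^2/(2\lambda_j)$, and we sum over $j$.
\end{proof}

In the next lemma the coefficient need not be bounded from above or away from zero.

\begin{lemma}[Smooth approximation]\label{lem:approx}
Let $D\subset\R^{n+1}$ be open and bounded, let $\sigma:D\to(0,\infty)$ be measurable, and let $\bu$ and $\bz=\sigma\bu$ belong to $L^2(D;\R^N)$.
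\begin{enumerate}
\item[(i)] There are $\sigma_k\in C^\infty(\overline D)$ with $1/k\le\sigma_k\le k$ and $k\int_D|\bz-\sigma_k\bu|^2/\sigma_k\to0$. If $\lambda\le\sigma\le1/\lambda$, the $\sigma_k$ obey the same bounds.
\item[(ii)] Let $D=Q_R$, $r<R$, and let $\bff$ be the distribution $\partial_t\bu-\Delta\bz$. There are $\eps_k\to0$ and $\bu_k\in C^\infty(\overline{Q_r})$ with $\partial_t\bu_k=\Delta(\sigma_k\bu_k)+\bff^{\eps_k}$, such that $\bu_k\to\bu$ and $\sigma_k\bu_k\to\bz$ in $L^2(Q_r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\hat\sigma_k$ be the truncation of $\sigma$ to $[1/k,k]$. The quantity $k|\bz-\hat\sigma_k\bu|^2/\hat\sigma_k$ is at most $|\bu|^2$ where $\sigma<1/k$, at most $|\bz|^2$ where $\sigma>k$, and zero elsewhere. So its integral tends to zero. For each $k$, approximate $\hat\sigma_k$ a.e.\ by smooth functions with the same bounds and use dominated convergence.

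(ii) Fix $r<r'<R$ and a smooth $0\le\chi\le1$ that equals $1$ on $Q_r$ and vanishes near $\partial_pQ_{r'}$. By (i) we can choose $\eps_k\to0$ so that $R_k=\bz^{\eps_k}-\sigma_k\bu^{\eps_k}$ satisfies $k\int_{Q_{r'}}|R_k|^2/\sigma_k\to0$. Let $U_k$ be the smooth solution of
$$
\partial_tU_k=\Delta(\sigma_kU_k-\chi R_k)\ \text{ in }Q_{r'},\qquad U_k=0\ \text{ on }\partial_pQ_{r'} .
$$
Lemma~\ref{lem:H-1} and the Cauchy--Schwarz inequality give $\int\sigma_k|U_k|^2\le\int|R_k|^2/\sigma_k=o(1/k)$. As $1/k\le\sigma_k\le k$, the functions $U_k$, $\sigma_kU_k$ and $R_k$ all tend to zero in $L^2$. Now take $\bu_k=\bu^{\eps_k}+U_k$, for which $\sigma_k\bu_k=\bz^{\eps_k}+\sigma_kU_k-R_k$.
\end{proof}

\begin{lemma}[Kato's inequality]\label{lem:kato}
Let $\bu$ and $\bz=\sigma\bu$ be as in Lemma~\ref{lem:approx}, and let $J:\R^N\to\R$ be convex and positively $1$-homogeneous. If $\ell(\partial_t\bu-\Delta\bz)\le F$ in distributions for every linear $\ell\le J$, then $\partial_tJ(\bu)\le\Delta J(\bz)+F$.
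\end{lemma}
\begin{proof}
The claim is local, so we may use the approximations $\bu_k$. Each $\ell(\bu_k)$ is a classical subsolution of $\partial_tv-\Delta(\sigma_kv)=F$. This equation has smooth coefficients, so the maximum of finitely many such functions is a distributional subsolution. By monotone convergence so is $J(\bu_k)$. Since $\sigma_kJ(\bu_k)=J(\sigma_k\bu_k)$, we conclude by letting $k\to\infty$.
\end{proof}

We need some notation for the Dirichlet problem. Let $3/4\le r\le7/8$ and let $\sigma$ be smooth and positive on $\overline{Q_r}$. On $\partial_pQ_r$ put
$$
(v^\flat,\ff^\sharp)=(v,\ff)\ \text{ on the bottom},\qquad (v^\flat,\ff^\sharp)=(\sigma v,-\partial_\nu\ff)\ \text{ on the lateral part}.
$$
If $\partial_tv=\Delta(\sigma v)+f$ and $\ff$ is smooth and vanishes on the lateral boundary, then
\begin{equation}\label{eq:green}
\int_{Q_r}v\,(-\partial_t\ff-\sigma\Delta\ff)+\int_{B_r}(v\ff)(\cdot,0)=\int_{\partial_pQ_r}v^\flat\ff^\sharp+\int_{Q_r}f\ff .
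\end{equation}
For bounded measurable $\psi$, let $\cS\psi$ be the solution with $f=0$ and $v^\flat=\psi$. The operator $\cS$ is given by a non-negative kernel and is bounded on $L^\infty$, and \eqref{eq:green} holds for $v=\cS\psi$. The choice $\ff=(1-t)(r^2-|x|^2)$ shows that, whatever the size of $\sigma$,
\begin{equation}\label{eq:L1}
v^\flat,f\ge0\quad\Longrightarrow\quad \int_{B_{1/2}\times(-1/2,0)}(1+\sigma)v\le C\int_{\partial_pQ_r}v^\flat+C\int_{Q_r}f .
\end{equation}
Finally, by Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_{3/4}^{7/8}\Big(\int_{\partial_pQ_r}|h|\Big)dr\le C\int_{Q_{7/8}}|h| .
\end{equation}

The duality argument in the following lemma is that of Fabes and Stroock \cite{FS}.

\begin{lemma}\label{lem:FS}
Let $0\le v\in L^2(Q_1)$ satisfy $\partial_tv\le\Delta(\sigma v)+F$, with $\sigma$ measurable and $\lambda\le\sigma\le1/\lambda$. Then $\|v\|_{L^q(Q_{1/2})}\le C(\|v\|_{L^1(Q_1)}+F)$.
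\end{lemma}
\begin{proof}
Take $v_k,\sigma_k$ on $Q_{7/8}$ from Lemma~\ref{lem:approx}, and $0\le h\in C_c^\infty(Q_{1/2})$ with $\|h\|_{L^{n+1}}\le1$. For $r\in[3/4,7/8]$ let $\ff$ be as in (T1) with coefficient $\sigma_k$, so that $0\le\ff\le C$. Comparison with a time-independent harmonic function in $B_r\setminus B_{1/2}$ gives $0\le\ff^\sharp\le C$. By \eqref{eq:green}, $\int v_kh\le C\int_{\partial_pQ_r}|v_k|+CF$. Average in $r$ using \eqref{eq:fubini}, let $k\to\infty$, and take the supremum over $h$.
\end{proof}

Next comes a quantitative parabolic version of Allard's constancy lemma \cite{All}. The idea of combining a weak type bound with positivity is taken from there and from De Philippis and Rindler \cite{DR}.

\begin{lemma}\label{lem:allard}
Let $K,Y\in L^2(Q_{1/2})$ be non-negative, with $\partial_tK=\Delta Y$. For $0<\theta\le1/8$,
$$
\cO(K;Q_\theta)\le C\theta\int_{Q_{1/2}}(K+Y)+C_\theta\int_{Q_{1/2}}|Y-K| .
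$$
\end{lemma}
\begin{proof}
Call the two integrals $m$ and $d$, so that $d\le m$. Extend $R=Y-K$ by zero and put $\Pi(t)=\int_{-\infty}^te^{(t-s)\Delta}R(s)\,ds$ and $p=\Delta\Pi$. Then $h=K-p$ is caloric in $Q_{1/2}$. The weak type bound (T2) gives $\int_{Q_{1/2}}|p|^{1/2}\le C\sqrt d$. By the interior estimates for caloric functions,
$$
\sup_{Q_{1/4}}\big(|h|+|\nabla h|+|\partial_th|\big)\le C\Big(\int_{Q_{1/2}}|h|^{1/2}\Big)^2\le Cm .
$$
Since $K\ge0$, it follows that $p_-\le Cm$ in $Q_{1/4}$, and therefore $\int_{Q_{1/4}}p_-\le C\sqrt{md}$. Let $\chi\in C_c^\infty(B_{1/4})$ be a cutoff function equal to $1$ on $B_{1/8}$. As $\|\Pi(t)\|_{L^1(\R^n)}\le d$,
$$
\int_{Q_{1/8}}|p|\le\int_{Q_{1/4}}\chi\,(p+2p_-)=\int_{Q_{1/4}}(\Pi\Delta\chi+2\chi p_-)\le C\sqrt{md}.
$$
Thus $\cO(K;Q_\theta)\le C\theta m+C\theta^{-n-2}\sqrt{md}$, and Young's inequality finishes the proof.
\end{proof}

When $Y=\sigma K$, the right-hand side in Lemma~\ref{lem:allard} is linear in $K\ge0$. This is what allows us to pass to vectors without any dependence on $N$.

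\begin{prop}\label{prop:linear}
Let $\sigma:Q_1\to(0,\infty)$ be measurable. Let $\bu$ and $\bz=\sigma\bu$ belong to $L^2(Q_1;\R^N)$ and satisfy $\partial_t\bu=\Delta\bz+\bff$, with $\|\bff\|\le F$ and, for some $\delta>0$,
$$
\int_{Q_1}\Big(\big|\|\bu\|-1\big|+\big|\|\bz\|-1\big|\Big)+F\le\delta .
$$
Let $L:\R^N\to\R^N$ be linear with $\|L\bp\|\le2\|\bp\|$, and put $m_s=\|L\bu\|_{L^s(Q_1)}+\|L\bz\|_{L^s(Q_1)}$. Then for $0<\theta\le1/8$
$$
\cO(L\bu;Q_\theta)\le C\theta\,m_1+C_\theta\big(\delta^{\gamma_0}m_q+F\big).
$$
\end{prop}
\begin{proof}
The claim is trivial if $\delta>1/16$ or $m_1=0$, so we exclude these cases. By Lemma~\ref{lem:approx} we may assume that $\sigma,\bu,\bff$ are smooth on $\overline{Q_{7/8}}$, and that they satisfy there the same bounds up to a factor $2$. Write $w=\|\bu\|$, so that $\sigma w=\|\bz\|$, and $\bv=L\bu$. By \eqref{eq:fubini} there is $r\in[3/4,7/8]$ such that
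$$
\int_{\partial_pQ_r}\big|\|\bu^\flat\|-1\big|\le C\delta,\qquad \|\bv^\flat\|_{L^1(\partial_pQ_r)}\le Cm_1,\qquad \|\bv^\flat\|_{L^q(\partial_pQ_r)}\le Cm_q .
$$
Let $W\ge0$ solve $\partial_tW=\Delta(\sigma W)+F$ in $Q_r$ with $W^\flat=0$. The maximum principle, applied to $\ell(\bu)$ and $\ell(\bv)$ for all linear $\ell\le\|\cdot\|$, gives
\begin{equation}\label{eq:major}
w\le\bar w:=\cS\|\bu^\flat\|+W,\qquad \|\bv-\cS\bv^\flat\|\le2W .
\end{equation}
Put $\tau=\sqrt\delta\le1/4$ and $\hat Q_s=Q_s-(0,\tau)$. Note that $\hat Q_{1/2}\subset B_{1/2}\times(-1/2,0)$.

\smallskip\noindent{\bf Step 1: The majorant of $\bu$.}
Take $\ff=-t(r^2-|x|^2)$ in \eqref{eq:green} for $\bar w$, and subtract the identity $\int_{Q_r}(-\partial_t\ff-\Delta\ff)=\int_{\partial_pQ_r}\ff^\sharp$. This gives
\begin{multline*}
\int_{Q_r}(\bar w-w)\big(r^2-|x|^2+2n|t|\sigma\big)\\
=\int_{\partial_pQ_r}(\|\bu^\flat\|-1)\ff^\sharp+\int_{Q_r}\big(F\ff+(w-1)\partial_t\ff+(\sigma w-1)\Delta\ff\big)\le C\delta .
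\end{multline*}
The integrand on the left is non-negative, and $|t|\ge\tau$ in $\hat Q_{1/2}$. Therefore
\begin{equation}\label{eq:wbar}
\int_{\hat Q_{1/2}}|\sigma-1|\bar w\le\int_{\hat Q_{1/2}}|\sigma w-w|+\int_{\hat Q_{1/2}}(1+\sigma)(\bar w-w)\le C\delta/\tau=C\tau .
\end{equation}

\smallskip\noindent{\bf Step 2: The majorant of $\bv$.}
Let $\bar K=\cS\|\bv^\flat\|$. For every $\Lambda>0$,
$$
\|\bv^\flat\|\le\Lambda\|\bu^\flat\|+\Lambda\big|1-\|\bu^\flat\|\big|+\Lambda^{-1/n}\|\bv^\flat\|^q .
$$
Apply $\cS$, and use \eqref{eq:wbar} for the first term and \eqref{eq:L1} for the other two. With $\Lambda=\tau^{-n/(n+1)}m_q$ we obtain
$$
\int_{\hat Q_{1/2}}|\sigma-1|\bar K\le C\big(\Lambda\tau+\Lambda^{-1/n}m_q^{\,q}\big)\le C\delta^{\gamma_0}m_q .
$$
Also $\int_{\hat Q_{1/2}}(1+\sigma)\bar K\le Cm_1$ by \eqref{eq:L1}.

\smallskip\noindent{\bf Step 3: Superposition.}
A simple $\R^N$-valued function on $\partial_pQ_r$ can be written as $\psi=\sum_j\psi_j\be_j$, where $\|\be_j\|=1$, $\psi_j\ge0$ and $\sum_j\psi_j=\|\psi\|$. Apply Lemma~\ref{lem:allard} to each pair $(\cS\psi_j,\sigma\cS\psi_j)$ and add. By the triangle inequality,
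$$
\cO(\cS\psi;\hat Q_\theta)\le\sum_j\cO(\cS\psi_j;\hat Q_\theta)\le\int_{\hat Q_{1/2}}\big(C\theta(1+\sigma)+C_\theta|\sigma-1|\big)\,\cS\|\psi\| .
$$
By uniform approximation the resulting bound also holds for $\psi=\bv^\flat$. Step~2, \eqref{eq:major}, and \eqref{eq:L1} for $W$ now give the asserted estimate with $\hat Q_\theta$ in place of $Q_\theta$.

Finally, $|Q_\theta\setminus\hat Q_\theta|\le C\tau$ and $\|(\bv)_{\hat Q_\theta}\|\le C_\theta m_q$. By H\"older's inequality the integral of $\|\bv-(\bv)_{\hat Q_\theta}\|$ over $Q_\theta\setminus\hat Q_\theta$ is at most $C_\theta\tau^{1/(n+1)}m_q=C_\theta\delta^{\gamma_0}m_q$.
\end{proof}

The last lemma of this section transfers (T3) to distributional subsolutions.

\begin{lemma}\label{lem:scalar}
Let $\Theta:\R\to\R$ be Lipschitz with $\lambda\le\Theta'\le1/\lambda$. Let $y\in L^\infty(Q_1)$ be such that $\nu=\Delta\Theta(y)+F-\partial_ty$ is a non-negative measure in $Q_1$, and let $0<\theta\le1/4$. Then
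\begin{equation}\label{eq:scalar1}
\cO(y;Q_\theta)\le C\theta^\gamma\int_{Q_1}|y-1|+C_\theta\big(\nu(Q_{3/4})+F\big).
\end{equation}
If moreover $y\le1$, then
\begin{equation}\label{eq:scalar2}
\int_{B_{1/2}\times(-1/4,-2\theta^2)}(1-y)\le C_\theta\big(1-y(P)+F\big)\qquad\text{for a.e. }P\in Q_\theta .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Theta_\eps$ be a mollification of $\Theta$, so that $R_\eps=(\Theta(y))^\eps-\Theta_\eps(y^\eps)\to0$ in $L^2(Q_{15/16})$. Take a cutoff function $\chi$ that equals $1$ on $Q_{7/8}$ and vanishes near $\partial_pQ_{15/16}$. The smooth, uniformly parabolic problem
$$
\partial_tU=\Delta\big(\Theta_\eps(y^\eps+U)-\Theta_\eps(y^\eps)-\chi R_\eps\big)\ \text{ in }Q_{15/16},\qquad U=0\ \text{ on }\partial_pQ_{15/16},
$$
has a classical solution \cite[Chapter V]{LSU}. Lemma~\ref{lem:H-1} gives $\lambda\|U\|_{L^2}\le\|R_\eps\|_{L^2}$. Hence $y_\eps=y^\eps+U-F(1+t)$ converges in $L^2$ to $y-F(1+t)$, and
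$$
\partial_ty_\eps=\dive(b_\eps\nabla y_\eps)-\nu^\eps\ \text{ in }Q_{7/8},\qquad b_\eps=\Theta_\eps'(y^\eps+U)\in[\lambda,1/\lambda].
$$
Let $p_\eps\ge0$ solve $\partial_tp_\eps=\dive(b_\eps\nabla p_\eps)+\nu^\eps$ in $Q_{1/2}$ with zero initial and boundary data. Then $\|p_\eps\|_{L^1}\le\int_{Q_{1/2}}\nu^\eps\le\nu(Q_{3/4})$. The oscillation bound in (T3), applied to the solution $y_\eps+p_\eps-1$, gives \eqref{eq:scalar1} as $\eps\to0$.

If $y\le1$, the first bound in (T3) shows that $\delta_\eps=\sup_{Q_{3/4}}(y_\eps-1)_+\to0$. Apply the last bound in (T3) to $1+\delta_\eps-y_\eps$, and let $\eps\to0$ along an a.e.\ convergent subsequence. This gives \eqref{eq:scalar2}.
\end{proof}

\section{H\"older estimates}\label{sec:holder}

In this section constants depend only on $a$ and $n$, unless a subscript says otherwise. By a solution we mean a bounded distributional solution of $\partial_t\bu=\Delta\bz+\bff$ with $\bz=\bA(\bu)$ and $\|\bff\|\le F$. We put $w=\|\bu\|$ and $g=\|\bz\|=\Phi(w)$. Lemma~\ref{lem:kato} gives
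\begin{equation}\label{eq:sub}
\partial_tw\le\Delta g+F,\qquad \partial_t(w-k)_+\le\Delta(g-\Phi(k))_++F\quad\text{for all }k>0 .
\end{equation}
For the second inequality, apply the lemma to the pair $w-k$, $g-\Phi(k)$, whose members have the same sign.

If $\bu$ is a solution in $Q_r^\mu$, then $\mu^{-1}\bu(rx,r^2\mu t/\Phi(\mu))$ is a solution in $Q_1$, with $\Phi(s)$ replaced by $\Phi(\mu s)/\Phi(\mu)$ and $F$ by $r^2F/\Phi(\mu)$. This \emph{intrinsic scaling} preserves \eqref{H} and makes $\Phi(1)=1$. When $\Phi(1)=1$, there is $c_0=c_0(a)\in(0,1)$ such that
\begin{equation}\label{eq:cyl}
Q^\mu_{c_0r}\subset Q_r\quad\text{and}\quad Q_{c_0r}\subset Q_r^\mu\qquad\text{for }1/2\le\mu\le2 .
\end{equation}
If in addition $w\le2$, then by \eqref{eq:sub} Lemma~\ref{lem:scalar} applies to
\begin{equation}\label{eq:y}
y=\max\{w,1/2\},
\end{equation}
with $\lambda=\lambda(a)$. Here $\Theta$ equals $\Phi$ on $[1/2,2]$ and has slope $1$ elsewhere.

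For $\be\ne0$ and $\mu=\|\be\|$ we introduce the scale invariant quantities
$$
E(r,\be)=\frac1\mu\fint_{Q_r^\mu}\|\bu-\be\|,\qquad V(r,\be)=\frac1\mu\fint_{Q_r^\mu}\dist(\bu,\R\be),\qquad F(r,\be)=\frac{r^2F}{\Phi(\mu)},
$$
where the distance is measured in the norm $\|\cdot\|$.

\begin{prop}[Excess decay]\label{prop:decay}
There are $\theta_0,\eps_0\in(0,1/4)$ and $\Lambda\ge2$, depending only on $a,n$, such that $X=E+\Lambda V+\Lambda^3F$ has the following property. If $\bu$ is a solution in $Q_r^{\|\be\|}$ with $w\le2\|\be\|$ and $X(r,\be)\le\eps_0$, then there is $\be'\ne0$ with
$$
\|\be'-\be\|\le C\|\be\|X(r,\be),\qquad Q^{\|\be'\|}_{\theta_0r}\subset Q_r^{\|\be\|},\qquad X(\theta_0r,\be')\le\tfrac12X(r,\be).
$$
\end{prop}
\begin{proof}
By scaling assume $r=\|\be\|=\Phi(1)=1$. Write $E,V,F$ for the three quantities at $(1,\be)$, and put $\cE=E+F$. We may assume $0<\cE\le1$. By the Hahn--Banach theorem there is a linear $\xi\le\|\cdot\|$ with $\xi(\be)=1$. Put $L\bp=\bp-\xi(\bp)\be$, so that
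$$
\dist(\bp,\R\be)\le\|L\bp\|\le2\dist(\bp,\R\be).
$$
Let $0<\theta\le1/16$, to be fixed in Step~4.

\smallskip\noindent{\bf Step 1: Higher integrability.}
Since $w\le2$, \eqref{eq:growth} shows that $|w-1|$ and $|g-1|$ are comparable. Hence $\|\bz-\bu\|=|g-w|$ is bounded both by $C\|\bu-\be\|$ and by $C\|\bz-\be\|$. It follows that $\|\bu-\be\|$ and $\|\bz-\be\|$ are comparable. Now consider
$$
\eta(\bp)=2(\|\bp\|-1)_++1-\xi(\bp)+\|L\bp\| .
$$
As $\xi(\bp)\le\|\bp\|$, we have
$$
\|\bp-\be\|\le|1-\xi(\bp)|+\|L\bp\|\le\eta(\bp)\le5\|\bp-\be\| .
$$
Thus $\eta(\bz)=\sigma\eta(\bu)$ with $1/C\le\sigma\le C$, even where the system degenerates. By \eqref{eq:sub} with $k=1$, the equation for $\xi(\bu)$, and Lemma~\ref{lem:kato} with $J(\bp)=\|L\bp\|$,
$$
\partial_t\eta(\bu)\le\Delta\eta(\bz)+5F .
$$
Lemma~\ref{lem:FS} therefore gives
\begin{equation}\label{eq:RH}
\|\bu-\be\|_{L^q(Q_{1/2})}+\|\bz-\be\|_{L^q(Q_{1/2})}\le C\cE .
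\end{equation}
In particular, the set $\mathcal B=Q_{1/2}\cap\{\|\bu-\be\|\ge1/2\}$ has measure at most $C\cE^q$.

\smallskip\noindent{\bf Step 2: The transversal part.}
In $Q_{1/2}\setminus\mathcal B$ we have $1/2\le w\le2$, so $\|L\bz\|\le C\|L\bu\|$. On $\mathcal B$ both terms are bounded by $C$. Hence
\begin{equation}\label{eq:m1}
\int_{Q_{1/2}}\big(\|L\bu\|+\|L\bz\|\big)\le C(V+\cE^q).
\end{equation}
Apply Proposition~\ref{prop:linear}, rescaled to $Q_{1/2}$, with $\sigma=\ro(w)$ and $\delta=C\cE$. Since $L\be=0$, \eqref{eq:RH} gives $m_q\le C\cE$. As $q\ge1+\gamma_0$, we get
\begin{equation}\label{eq:trans}
\cO(L\bu;Q_\theta)\le C\theta V+C_\theta(\cE^{1+\gamma_0}+F).
\end{equation}

\smallskip\noindent{\bf Step 3: The radial part.}
Let $y$ be given by \eqref{eq:y}, and note that $y\ge\xi(\bu)$. In $Q_{1/2}\setminus\mathcal B$ we have $\xi(\bu)\ge1/2$ and $y=w$, so that
$$
0\le y-\xi(\bu)\le\|L\bu\|,\qquad 0\le\Theta(y)-\xi(\bz)\le\|L\bz\| .
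$$
By \eqref{eq:m1} and the bound on $|\mathcal B|$,
\begin{equation}\label{eq:gap}
\int_{Q_{1/2}}\big(|y-\xi(\bu)|+|\Theta(y)-\xi(\bz)|\big)\le C(V+\cE^q).
\end{equation}
Using the equation for $\xi(\bu)$, we write the measure of Lemma~\ref{lem:scalar} as
$$
\nu=\Delta\big(\Theta(y)-\xi(\bz)\big)-\partial_t\big(y-\xi(\bu)\big)+F-\xi(\bff).
$$
Test this identity with $\chi(x,t)\zeta_j(t)$. Here $\chi$ is a cutoff function that equals $1$ on $Q_{3/8}$ and vanishes near $\partial_pQ_{1/2}$, and the $\zeta_j\ge0$ are non-increasing, vanish near $t=0$, and increase to $1$ as $j\to\infty$. The term containing $\zeta_j'$ is non-positive because $y\ge\xi(\bu)$. Hence \eqref{eq:gap} yields $\nu(Q_{3/8})\le C(V+\cE^q+F)$.

We insert this into \eqref{eq:scalar1}, rescaled to $Q_{1/2}$. Using $|y-1|\le\|\bu-\be\|$, and \eqref{eq:gap} once more, we find
\begin{equation}\label{eq:rad}
\cO(\xi(\bu);Q_\theta)\le C\theta^\gamma E+C_\theta(V+\cE^{1+\gamma_0}+F).
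\end{equation}

\smallskip\noindent{\bf Step 4: The new reference state.}
Let $\be'=(\bu)_{Q_\theta}=s\be+\bk$, where $s=(\xi(\bu))_{Q_\theta}$ and $\bk=(L\bu)_{Q_\theta}$. Then
$$
\|\be'-\be\|\le|s-1|+\|\bk\|\le C_\theta E\le1/2,
$$
provided $\eps_0$ is small in terms of $\theta$. Clearly $\fint_{Q_\theta}\|\bu-\be'\|\le\cO(\xi(\bu);Q_\theta)+\cO(L\bu;Q_\theta)$. Moreover,
$$
\dist(\bu,\R\be')\le\Big\|\bu-\frac{\xi(\bu)}s\be'\Big\|=\Big\|L\bu-\frac{\xi(\bu)}s\bk\Big\|\le\|L\bu-\bk\|+2|\xi(\bu)-s|\,\|\bk\|,
$$
and the mean of the last term over $Q_\theta$ is at most $C_\theta E^2$. Let $\theta_0=c_0\theta$, and let $E',V',F'$ be the three quantities at $(\theta_0,\be')$. From \eqref{eq:cyl}, \eqref{eq:trans} and \eqref{eq:rad} we obtain
\begin{align*}
E'&\le C_1\theta^\gamma E+C_\theta(V+\cE^{1+\gamma_0}+F),\\
V'&\le C_1\theta V+C_\theta(\cE^{1+\gamma_0}+F),\\
F'&\le C_1\theta^2F,
\end{align*}
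with $C_1=C_1(a,n)$. Fix $\theta$ so that $C_1\theta^\gamma\le1/8$, and then $\Lambda=\max\{2,8C_\theta\}$. Since $\Lambda+\Lambda^2\le\Lambda^3$ and $\cE\le X$,
$$
E'+\Lambda V'+\Lambda^3F'\le\tfrac18X+\tfrac18(\Lambda V+\Lambda^3F)+\Lambda^3X^{1+\gamma_0}\le\big(\tfrac14+\Lambda^3\eps_0^{\gamma_0}\big)X .
$$
It remains to take $\eps_0$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By scaling assume $\mu=R=\Phi(1)=1$, so that $w\le1$ in $Q_1$ and we may take $F\le1$.

\smallskip\noindent{\bf Step 1: Nondegenerate alternative.}
We claim that there are $\delta_0,\alpha_0\in(0,1)$ such that
\begin{equation}\label{eq:nondeg}
\fint_{Q_1}(1-w)+F\le\delta_0\quad\Longrightarrow\quad\osc_{Q_r}\bu\le Cr^{\alpha_0}\quad\text{for all }r\le1 .
\end{equation}
Since $0\le1-g\le(1-w)/a$, Proposition~\ref{prop:linear} with $L=\mathrm{Id}$ gives $\cO(\bu;Q_\theta)\le C\theta+C_\theta\delta_0^{\gamma_0}$. Moreover,
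$$
0\le1-\|(\bu)_{Q_\theta}\|\le\fint_{Q_\theta}(1-w)+\cO(\bu;Q_\theta).
$$
So there is a unit vector $\be_0$ with $\fint_{Q_\theta}\|\bu-\be_0\|\le C\theta+C_\theta\delta_0^{\gamma_0}$.

For $P\in\overline{Q_{\theta/2}}$ we have $Q_{\theta/2}(P)\subset Q_\theta$. Given $\eps_1\le\eps_0$, we can thus fix first $\theta$ and then $\delta_0$ so that $X(\theta/2,\be_0)\le\eps_1$, with the cylinders based at any such $P$. Iterating Proposition~\ref{prop:decay} produces vectors $\be_j=\be_j(P)$ with
$$
X(\theta_0^j\theta/2,\be_j)\le2^{-j}\eps_1,\qquad\|\be_{j+1}-\be_j\|\le C2^{-j}\eps_1 .
$$
Indeed, if $\eps_1=\eps_1(a,n)$ is small, then $\|\be_j\|$ stays in $[1/2,2]$, and so the hypothesis $w\le2\|\be_j\|$ holds at every step. By \eqref{eq:cyl},
$$
\cO(\bu;Q_r(P))\le Cr^{\alpha_0}\quad\text{for }P\in\overline{Q_{\theta/2}},\ r\le\theta/2,\qquad\text{where }\theta_0^{\alpha_0}=1/2 .
$$
We finish with Campanato's argument, which uses only the triangle inequality. Summing over dyadic radii gives $\|\bu(P)-(\bu)_{Q_r(P)}\|\le Cr^{\alpha_0}$ for a.e.\ $P\in Q_{\theta/2}$. If $P\in Q_r$ and $r\le\theta/4$, then $Q_r(P)\subset Q_{2r}$, whence $\|\bu(P)-(\bu)_{Q_{2r}}\|\le Cr^{\alpha_0}$. For $r>\theta/4$ the conclusion of \eqref{eq:nondeg} is trivial.

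\smallskip\noindent{\bf Step 2: Degenerate alternative.}
We claim that there are $\theta_1\le1/4$ and $\eps_2\le1/2$ such that, if $F\le\eps_2$, then
\begin{equation}\label{eq:alt}
\text{either}\quad w\le1-\eps_2\ \text{ a.e. in }Q_{\theta_1},\qquad\text{or}\quad\osc_{Q_r}\bu\le Cr^{\alpha_0}\ \text{ for all }r\le1 .
\end{equation}
Suppose the first option fails. The function $y$ of \eqref{eq:y} satisfies $1-w\le2(1-y)$, so \eqref{eq:scalar2} gives
$$
\fint_{Q_{1/2}}(1-w)+F\le C\theta_1^2+C_{\theta_1}\eps_2 .
$$
Choose first $\theta_1$ and then $\eps_2$ so that the right-hand side is at most $\delta_0$. Step~1, rescaled to $Q_{1/2}$, yields the second option.

\smallskip\noindent{\bf Step 3: Iteration.}
It suffices to prove the theorem with $R$ replaced by $\sqrt{\eps_2}R$, so we may assume $F\le\eps_2$. Put
$$
\theta_2=2^{-1/(2a)}\theta_1,\qquad r_j=\theta_2^{\,j},\qquad s_j=(\theta_2/2)^j,\qquad\mu_j=(1-\eps_2)^j .
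$$
By \eqref{eq:growth}, $1\le\Phi(\mu_j)/\Phi(\mu_{j+1})\le2^{1/a}$. Consequently, for all $j\ge0$ and $r\le1$,
$$
Q^{\mu_{j+1}}_{r_{j+1}}\subset Q^{\mu_j}_{\theta_1r_j},\qquad Q_{rs_j}\subset Q^{\mu_j}_{rr_j},\qquad r_j^2F/\Phi(\mu_j)\le\eps_2 .
$$
We can therefore apply \eqref{eq:alt}, after intrinsic scaling, in $Q^{\mu_j}_{r_j}$ for $j=0,1,\ldots$, until the second option occurs at some first index $J\le\infty$. Then $w\le\mu_j$ in $Q_{s_j}$ for all finite $j\le J$. If $J<\infty$, we also have $\osc_{Q_r}\bu\le C\mu_J(r/s_J)^{\alpha_0}$ for $r\le s_J$. Since $\mu_j=s_j^{\alpha_1}$ for some $\alpha_1(a,n)>0$, these two bounds give $\osc_{Q_r}\bu\le Cr^\alpha$ for all $r\le1$, with $\alpha=\min\{\alpha_0,\alpha_1\}$.
\end{proof}

\section{Weak solutions}\label{sec:weak}

We use the notions of solution of \cite{KMV}, without the sign condition.

\begin{definition}
A map $\bu\in L^\infty(\Omega_T;\R^N)$ is a \emph{bounded very weak solution} of \eqref{eq:PB} if, with $\bz=\bA(\bu)$,
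\begin{equation}\label{eq:vw}
\int_{\Omega_T}(\bu\,\partial_t\ff+\bz\,\Delta\ff+\bff\ff)+\int_\Omega\bu^0\ff(\cdot,0)=\int_{\Sigma_T}\bz^D\partial_\nu\ff
\end{equation}
for all $\ff\in C^{2,1}(\overline{\Omega_T})$ that vanish on $\Sigma_T$ and at $t=T$. It is a \emph{global energy solution} if moreover $\bz\in L^2(0,T;H^1(\Omega))$ with trace $\bz^D$.
\end{definition}

For a.e.\ $\bp\in\R^N$ and all $\zeta\in\R^N$ we have, with $w=\|\bp\|$,
\begin{equation}\label{eq:DA}
D\bA(\bp)\zeta=\ro(w)\Big(\zeta+(m-1)(\xi\cdot\zeta)\frac{\bp}{w}\Big),\qquad m=\frac{w\Phi'(w)}{\Phi(w)}\in[a,1/a].
\end{equation}
Here $\xi$ is the gradient of the norm at $\bp$, so that $\xi\cdot\bp=w$. The inverse matrix is obtained by replacing $\ro$ and $m$ with their reciprocals. In particular $\bA$ is locally bi-Lipschitz away from the origin.

We deal with uniqueness first. The duality argument in case (a) is adapted from \cite{KMV,Va}.

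\begin{prop}[Uniqueness]\label{prop:unique}
Under either condition of Theorem~\ref{thm:main}(iii) there is at most one bounded very weak solution. In case {\rm(a)} it takes values in $\mathcal K$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:H-1}, two solutions with the same data satisfy
\begin{equation}\label{eq:ole}
\int_{\Omega_T}(\bu-\tilde\bu)\cdot\big(\bA(\bu)-\bA(\tilde\bu)\big)\le0 .
\end{equation}

(a) Let $\bu$ be a solution, and take $\sigma_k$ from Lemma~\ref{lem:approx}(i) for $\sigma=\ro(\|\bu\|)$. Given $0\le h\in C_c^\infty(\Omega_T)$, let $\ff_k$ solve $\partial_t\ff_k+\sigma_k\Delta\ff_k=-h$ and vanish on $\Sigma_T$ and at $t=T$. Then $\ff_k\ge0$ and $\partial_\nu\ff_k\le0$. Multiplying the equation by $\Delta\ff_k$ shows that $\int\sigma_k|\Delta\ff_k|^2$ is bounded in terms of $h$ and $T$. If $\ell$ is linear and non-negative on $\mathcal K$, then by \eqref{eq:vw} and the Cauchy--Schwarz inequality
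$$
\int_{\Omega_T}\ell(\bu)h\ge\int_{\Omega_T}\ell(\bz-\sigma_k\bu)\Delta\ff_k\longrightarrow0 .
$$
Since $\mathcal K$ is an intersection of countably many half-spaces $\{\ell\ge0\}$, we get $\bu\in\mathcal K$ a.e.

Now apply to \eqref{eq:vw} the linear function that agrees with the norm on $\mathcal K$. For two solutions with norms $w$ and $\tilde w$, Lemma~\ref{lem:H-1} gives $\int(w-\tilde w)(\Phi(w)-\Phi(\tilde w))\le0$, so $w=\tilde w$. Then \eqref{eq:ole} reads $\int\ro(w)|\bu-\tilde\bu|^2\le0$.

(b) In \eqref{eq:DA} we have $|\bp/w|\le1$, $|\xi|\le\kappa$ and $\xi\cdot\bp/w=1$. Hence
$$
\tfrac12(1-\kappa)|\zeta|^2\le(\xi\cdot\zeta)(\bp\cdot\zeta)/w\le\tfrac12(1+\kappa)|\zeta|^2 .
$$
The assumption on $a$ gives $(1-a)(1+\kappa)<2$ and $(1/a-1)(\kappa-1)<2$. So $D\bA(\bp)\zeta\cdot\zeta\ge c\ro(w)|\zeta|^2$ a.e., with $c>0$. Integration along segments gives
$$
(\bA(\bp)-\bA(\bp'))\cdot(\bp-\bp')\ge c|\bp-\bp'|^2\int_0^1\ro\big(\|\bp'+s(\bp-\bp')\|\big)\,ds
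$$
for almost every pair, and then for all $\bp\ne\bp'$ by Fatou's lemma. We conclude by \eqref{eq:ole}.
\end{proof}

We turn to the entropy. The statement of Theorem~\ref{thm:main} is invariant under linear changes of the unknown. By John's ellipsoid theorem we may therefore assume from now on that
\begin{equation}\label{eq:john}
|\bp|\le\|\bp\|\le\sqrt N\,|\bp| .
\end{equation}
Let $\mathcal X$ be a standard Gaussian vector in $\R^N$, and let $\mathcal Y$ be an $N\times N$ matrix with independent standard Gaussian entries. Put
$$
\nn_\delta(\bp)=\mathbb E\,\big\|\bp+\delta|\bp|\mathcal X\big\|=\mathbb E\,\|\bp+\delta\mathcal Y\bp\| .
$$
The first expression shows that $\nn_\delta$ is smooth away from the origin, and the second that it is convex and $1$-homogeneous. Moreover $\|\bp\|\le\nn_\delta(\bp)\le(1+N\delta)\|\bp\|$. The next lemma says that the gradients of the two norms differ appreciably only in directions in which $\nn_\delta$ is strongly curved.

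\begin{lemma}\label{lem:norm}
For every $\eps>0$ there is $\delta_1(\eps,N)>0$ with the following property. For $\delta\le\delta_1$, $\bp\ne0$, $\zeta\in\R^N$ and every subgradient $\xi$ of $\|\cdot\|$ at $\bp$,
$$
\big((D\nn_\delta(\bp)-\xi)\cdot\zeta\big)^2\le\eps\big(|\zeta|^2+|\bp|\,D^2\nn_\delta(\bp)\zeta\cdot\zeta\big).
$$
\end{lemma}
\begin{proof}
Otherwise the inequality fails along a sequence of norms $\|\cdot\|_j$ satisfying \eqref{eq:john}, with $\delta_j\to0$, $|\bp_j|=|\zeta_j|=1$ and subgradients $\xi_j$. Write $\nn_j$ for the regularized norms. The left-hand sides are bounded, hence so are the numbers $D^2\nn_j(\bp_j)\zeta_j\cdot\zeta_j$. Put
\begin{align*}
h_j(x)&=\big(\|\bp_j+\delta_jx\|_j-\|\bp_j\|_j\big)/\delta_j,\\
\tilde h_j(x)&=\big(\nn_j(\bp_j+\delta_jx)-\|\bp_j\|_j\big)/\delta_j=\mathbb E\,h_j\big(x+|\bp_j+\delta_jx|\mathcal X\big).
\end{align*}
The $h_j$ are convex and $\sqrt N$-Lipschitz, and vanish at $0$. Along a subsequence, $\zeta_j\to\zeta$, $\xi_j\to\xi$ and $h_j\to h$ locally uniformly, with $h(x)\ge\xi\cdot x$. Differentiating the Gaussian density shows that $\tilde h_j\to\tilde h=\mathbb E\,h(\cdot+\mathcal X)$ in $C^2_{\rm loc}$. Thus
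$$
\partial^2_\zeta\tilde h(0)=\lim_j\delta_j\,D^2\nn_j(\bp_j)\zeta_j\cdot\zeta_j=0 .
$$
The left-hand side is the integral of the Gaussian density against the non-negative measure $\partial_\zeta^2h$, so this measure vanishes. Hence $h$ is affine on every line parallel to $\zeta$. Since $h$ is Lipschitz, the slope is the same number $c$ on all these lines, and so $\partial_\zeta\tilde h(0)=c$. From $ct=h(t\zeta)\ge t\,\xi\cdot\zeta$ for all real $t$ we also get $\xi\cdot\zeta=c$. Therefore $(D\nn_j(\bp_j)-\xi_j)\cdot\zeta_j\to0$, although its square exceeds $\eps$. This is a contradiction.
\end{proof}

\begin{prop}[Entropy]\label{prop:entropy}
There is a convex function $H\in C^1(\R^N)$ with $H\ge H(0)=0$ such that $\bG=DH\circ\bb$ satisfies, for all $\bz,\bz'\in\R^N$,
\begin{equation}\label{eq:G}
|\bG(\bz)-\bG(\bz')|\le C|\bz-\bz'|,\qquad(\bG(\bz)-\bG(\bz'))\cdot(\bz-\bz')\ge c|\bz-\bz'|^2 .
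\end{equation}
Moreover, $DH$ is locally Lipschitz away from $0$, and the eigenvalues of $D^2H(\bp)$ lie between $c\ro(\|\bp\|)$ and $C\ro(\|\bp\|)$ for a.e.\ $\bp$. The constants $c,C>0$ depend only on $a$ and $N$.
\end{prop}
\begin{proof}
Let $\Psi(s)=\int_0^s\Phi$ and
$$
H(\bp)=\Psi(|\bp|)+\Lambda\Psi(\nn_\delta(\bp)),\qquad\delta=\min\{\delta_1(\eps,N),\,a/(2N)\},
$$
with $\Lambda$ and $\eps$ to be chosen. Below, $c_i$ and $C_i$ are positive constants that depend only on $a$ and $N$. We compute at a.e.\ $\bp$. In the notation of \eqref{eq:DA}, put $\ro=\ro(w)$, $\tilde w=\nn_\delta(\bp)$ and
$$
s=\xi\cdot\zeta,\qquad d=(D\nn_\delta(\bp)-\xi)\cdot\zeta,\qquad K=|\bp|\,D^2\nn_\delta(\bp)\zeta\cdot\zeta\ge0 .
$$
Let $\hat\zeta=\ro^{-1}D\bA(\bp)\zeta=\zeta+(m-1)s\,\bp/w$.

The eigenvalues of the Hessian of $\Psi(|\bp|)$ are among $\Phi'(|\bp|)$ and $\ro(|\bp|)$, and both are comparable to $\ro$. By Young's inequality,
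$$
D^2[\Psi(|\cdot|)]\zeta\cdot\hat\zeta\ge\ro\,(c_1|\zeta|^2-C_1s^2).
$$
By homogeneity, $D^2\nn_\delta(\bp)\bp=0$ and $D\nn_\delta(\bp)\cdot\bp=\tilde w$. Hence
$$
D^2[\Psi(\nn_\delta)]\zeta\cdot\hat\zeta=\Phi'(\tilde w)(s+d)(m's+d)+\frac{\Phi(\tilde w)}{|\bp|}K,\qquad m'=1+(m-1)\frac{\tilde w}{w}.
$$
Since $1\le\tilde w/w\le1+a/2$, we have $a/2\le m'\le2/a$, and so
$$
D^2[\Psi(\nn_\delta)]\zeta\cdot\hat\zeta\ge\ro\,(c_2s^2+c_2K-C_2d^2).
$$
Take $\Lambda=C_1/c_2$, and then $\eps$ so small that $C_2\eps\le c_2$ and $\Lambda C_2\eps\le c_1/2$. Lemma~\ref{lem:norm} says that $d^2\le\eps(|\zeta|^2+K)$, and we arrive at
$$
D^2H(\bp)\zeta\cdot D\bA(\bp)\zeta\ge\tfrac12c_1\ro^2|\zeta|^2 .
$$
Now that $\delta$ is fixed, we have $|\bp|\,|D^2\nn_\delta(\bp)|\le C$, which gives the upper bound on $D^2H$. The lower bound comes from the term $\Psi(|\bp|)$. By \eqref{eq:DA}, $|D\bA(\bp)\zeta|$ is comparable to $\ro|\zeta|$. Therefore $D\bG=D^2H\,(D\bA)^{-1}$ satisfies $|D\bG|\le C$ and $D\bG\,\zeta\cdot\zeta\ge c|\zeta|^2$ a.e. The map $\bG$ is continuous, and locally Lipschitz away from $0$, so \eqref{eq:G} follows by integration along segments.
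\end{proof}

Note that $\bG$ is a bi-Lipschitz bijection of $\R^N$ with $\bG(0)=0$. Taking difference quotients in \eqref{eq:G}, and using the convexity of $H$, we find
\begin{equation}\label{eq:coerc}
\nabla\bG(\bz):\nabla\bz\ge c|\nabla\bz|^2\quad\text{for }\bz\in H^1(\Omega),\qquad 0\le H(\bp)\le C|\bp|\,|\bA(\bp)| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (iii) is Proposition~\ref{prop:unique}. For (ii), let $\mu>0$ be a bound for $\|\bu\|$ and take $R=c\min\{1,d',\sqrt\tau\}$, with $c>0$ small in terms of $M,\mu,\Phi(\mu)$. Theorem~\ref{thm:local} applies in $P+Q_R^\mu$ for every $P\in\Omega'\times(\tau,T]$. It shows that $\bu$ has a representative with H\"older norm at most $CR^{-\alpha}$ on $\Omega'\times(\tau,T)$. For $\mu=M(1+T)$ this is \eqref{eq:holder}.

It remains to prove (i). Composing $\bZ$ with the nearest point projection onto the convex set $\{\|\cdot\|\le\Phi(M)\}$, we may always assume $\|\bZ\|\le\Phi(M)$. In Steps~1--3 we suppose that $\ro$ is bounded from above and away from zero, and that \eqref{eq:bdata} holds with $\partial_t\bZ\in L^\infty(\Omega_T)$. Then $\bA$ and $DH$ are bi-Lipschitz bijections, $(DH)^{-1}$ is strongly monotone, and $H(\bp)$ is comparable to $|\bp|^2$.

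\smallskip\noindent{\bf Step 1: Galerkin approximation in the entropy variable.}
Let $\Pi_k$ be the orthogonal projection of $L^2(\Omega;\R^N)$ onto the space $X_k$ spanned by the eigenfunctions $\omega_1,\ldots,\omega_k$ with coefficients in $\R^N$. Put $\bG^D=\bG(\bZ)$. We look for $\by_k:[0,T]\to X_k$ such that
$$
\bu_k=(DH)^{-1}(\bG^D+\by_k),\qquad\bz_k=\bA(\bu_k)=\bG^{-1}(\bG^D+\by_k)
$$
satisfy
\begin{equation}\label{eq:galerkin}
\frac{d}{dt}\int_\Omega\bu_k\omega_j+\int_\Omega\nabla\bz_k\nabla\omega_j=\int_\Omega\bff\omega_j,\qquad j=1,\ldots,k,
\end{equation}
with $\by_k(0)=\Pi_k\big(DH(\bu^0)-\bG^D(0)\big)$. Note that $\bu_k(0)\to\bu^0$ in $L^2$. Since $\bz_k$ has trace $\bz^D$, the second term in \eqref{eq:galerkin} equals $\lambda_j\int_\Omega\bz_k\omega_j+\int_{\partial\Omega}\bz^D\partial_\nu\omega_j$.

The map $\by\mapsto\Pi_k(DH)^{-1}(\bG^D(t)+\by)$ is strongly monotone on $X_k$ and Lipschitz in $(t,\by)$. So it is invertible, and the inverse is Lipschitz in both variables. Thus \eqref{eq:galerkin} is an ordinary differential equation for $\Pi_k\bu_k$ whose right-hand side is measurable in $t$, globally Lipschitz in the unknown, and locally bounded. It has a Lipschitz solution on $[0,T]$.

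Testing with $\by_k=DH(\bu_k)-\bG^D=\bG(\bz_k)-\bG(\bZ)$ and using \eqref{eq:coerc}, we get
\begin{equation}\label{eq:ent}
\frac{d}{dt}\int_\Omega\big(H(\bu_k)-\bu_k\cdot\bG^D\big)+c\int_\Omega|\nabla\bz_k|^2\le C\int_\Omega\big(|\nabla\bZ|^2+|\bff|\,|\bz_k-\bZ|+|\bu_k|\,|\partial_t\bZ|\big),
\end{equation}
where $c$ and $C$ depend only on $a$ and $N$. By Gronwall's lemma, $\bu_k$ and $\bz_k$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Hence $(\mathrm{Id}-\Pi_j)\bu_k\to0$ in $L^2(\Omega_T)$ as $j\to\infty$, uniformly in $k$. For fixed $j$, the functions $\Pi_j\bu_k$ with $k\ge j$ are uniformly Lipschitz in time by \eqref{eq:galerkin}. So a subsequence of $\bu_k$ converges strongly in $L^2(\Omega_T)$ to some $\bu$.

In the limit, $\bz=\bA(\bu)$ lies in $L^2(0,T;H^1)$ and has trace $\bz^D$. Also $\partial_t\bu=\Delta\bz+\bff$ in $L^2(0,T;H^{-1})$ and $\bu(0)=\bu^0$, so \eqref{eq:vw} holds. Finally $\bu\in C([0,T];L^2)$, because $\bu-\bb(\bZ)$ belongs to $L^2(0,T;H_0^1)\cap H^1(0,T;H^{-1})$.

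\smallskip\noindent{\bf Step 2: Boundedness.}
Let $w=\|\bu\|$, $g=\Phi(w)$ and $M_t=M(1+t)$. Lemma~\ref{lem:kato} gives first $\partial_t(w-M_t)\le\Delta(g-\Phi(M_t))$, and then
$$
\partial_t(w-M_t)_+\le\Delta(g-\Phi(M_t))_+ .
$$
By \eqref{eq:data}, $(g-\Phi(M_t))_+\in L^2(0,T;H_0^1)$. Test with the positive function $\omega\in H^1_0(\Omega)$ that solves $-\Delta\omega=1$. We find that $\int_\Omega(w-M_t)_+\omega$ is non-increasing in time. It vanishes at $t=0$, so $w\le M(1+t)$.

\smallskip\noindent{\bf Step 3: Energy estimates.}
Integrate \eqref{eq:ent} over $(0,t)$ and let $k\to\infty$, for a.e.\ $t$. By Step~2 and \eqref{eq:coerc}, the functions $\bu$, $\bz$, $\bG^D$ and $H(\bu)$ are bounded in terms of $a,N,M,\Phi(M),T$. This gives \eqref{eq:global_energy}.

For \eqref{eq:local_energy}, put $\chi=\dist(\cdot,\partial\Omega)$ and test the equation with $\chi^2DH(\bu)=\chi^2\bG(\bz)\in L^2(0,T;H_0^1)$. Since $DH$ is Lipschitz, mollification in time justifies the chain rule, and we obtain
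$$
\frac{d}{dt}\int_\Omega\chi^2H(\bu)+c\int_\Omega\chi^2|\nabla\bz|^2\le C\int_\Omega\big(|\bz|^2+\chi^2|\bff|\,|\bz|\big).
$$
This proves \eqref{eq:local_energy} with a constant independent of $\bZ$. Neither estimate involves the upper and lower bounds on $\ro$.

\smallskip\noindent{\bf Step 4: The general case.}
Let $\Phi_k=\Phi$ on $[1/k,k]$, $\Phi_k(s)=\ro(1/k)s$ for $s<1/k$, and $\Phi_k(s)=\ro(k)s$ for $s>k$. Then $\Phi_k$ satisfies \eqref{H} with the same $a$, and $\Phi_k(M)=\Phi(M)$ for large $k$. The associated maps $\bA_k$ converge to $\bA$ locally uniformly.

If \eqref{eq:bdata} holds, let $\bZ_k$ be obtained from $\bZ$ by reflection and mollification in time. Otherwise let $\bZ_k$ be any smooth maps with $\|\bZ_k\|\le\Phi(M)$ whose traces converge to $\bz^D$ in $L^1(\Sigma_T)$.

Steps~1--3 provide solutions $\bu^k$ for $\Phi_k$ and $\bZ_k$. They satisfy $\|\bu^k\|\le M(1+T)$ and \eqref{eq:local_energy}, and by part (ii) also \eqref{eq:holder}, uniformly in $k$. A subsequence converges locally uniformly in $\Omega_T$, and we pass to the limit in \eqref{eq:vw} by dominated convergence. Estimate \eqref{eq:local_energy} follows by weak lower semicontinuity. If \eqref{eq:bdata} holds, then $\bA_k(\bu^k)$ converges weakly in $L^2(0,T;H^1(\Omega))$. So the limit has trace $\bz^D$ and satisfies \eqref{eq:global_energy}.
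\end{proof}

\begin{thebibliography}{BBMV18}

\bibitem[All86]{All} W.~K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44} (1986), 1--28.

\bibitem[AL83]{AL} H.~W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.

\bibitem[BBMV18]{BBMV} M. Ba\'\i a, F. Bozorgnia, L. Monsaingeon and J. Videman, \emph{A degenerate elliptic-parabolic system arising in competitive contaminant transport}, J. Math. Anal. Appl. \textbf{457} (2018); arXiv:2101.05726.

\bibitem[BDKS19]{BDKS} V. B\"ogelein, F. Duzaar, R. Korte and C. Scheven, \emph{The higher integrability of weak solutions of porous medium systems}, Adv. Nonlinear Anal. \textbf{8} (2019), 1004--1034.

\bibitem[BRZ22]{BRZ} M. Braukhoff, C. Raithel and N. Zamponi, \emph{Partial H\"older regularity for solutions of a class of cross-diffusion systems with entropy structure}, J. Math. Pures Appl. \textbf{166} (2022), 30--69.

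\bibitem[DR16]{DR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016), 1017--1039.

\bibitem[DF85]{DF} E. DiBenedetto and A. Friedman, \emph{H\"older estimates for nonlinear degenerate parabolic systems}, J. Reine Angew. Math. \textbf{357} (1985), 1--22.

\bibitem[FR66]{FR} E.~B. Fabes and N.~M. Rivi\`ere, \emph{Singular integrals with mixed homogeneity}, Studia Math. \textbf{27} (1966), 19--38.

\bibitem[FS84]{FS} E.~B. Fabes and D.~W. Stroock, \emph{The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations}, Duke Math. J. \textbf{51} (1984), 997--1016.

\bibitem[Jon64]{Jo} B.~F. Jones, \emph{A class of singular integrals}, Amer. J. Math. \textbf{86} (1964), 441--462.

\bibitem[J\"un15]{Ju} A. J\"ungel, \emph{The boundedness-by-entropy method for cross-diffusion systems}, Nonlinearity \textbf{28} (2015), 1963--2001.

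\bibitem[KL18]{KL} S. Kim and K.-A. Lee, \emph{System of porous medium equations}, arXiv:1812.11007.

\bibitem[Kru70]{Kru} S.~N. Kruzhkov, \emph{First order quasilinear equations in several independent variables}, Math. USSR Sb. \textbf{10} (1970), 217--243.

\bibitem[KMV16]{KMV} T. Kuusi, L. Monsaingeon and J. Videman, \emph{Systems of partial differential equations in porous medium}, Nonlinear Anal. \textbf{133} (2016); arXiv:1412.5414.

\bibitem[LSU68]{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem[Lia21]{Liao} N. Liao, \emph{H\"older regularity for porous medium systems}, Calc. Var. Partial Differential Equations \textbf{60} (2021).

\bibitem[Lie96]{Lie} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem[Mos64]{Mo} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

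\bibitem[V\'az07]{Va} J.~L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\bibitem[Yin08]{Yin} H.-M. Yin, \emph{On a degenerate parabolic system}, J. Differential Equations \textbf{245} (2008), 722--736.

\end{thebibliography}

\end{document}
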